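\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\tr}{tr}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathcal{L}}

\title{Finite weight representations of arbitrary nilpotent groups}
\author{Claude}
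\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Parshin conjectured, and Beloshapka and Gorchinskiy proved, that irreducible finite weight representations of finitely generated nilpotent groups are monomial. We remove the hypothesis of finite generation. For any nilpotent group, such a representation over an algebraically closed field is the space of compactly supported sections of an equivariant line bundle on a totally disconnected locally compact space. This space can be taken discrete if the group is finitely generated modulo its second center. For complex representations, it can be taken discrete throughout a variety of nilpotent groups if and only if the variety is $2$-Engel. Over an arbitrary field, we characterize the irreducible representations induced from locally finite ones.
\end{abstract}

\maketitle

\section{Introduction}

A representation $V$ of a group $G$ is {\it monomial} if it is finitely induced from a character of a subgroup. It has {\it finite weight} if, for some subgroup $H$ and some character $\chi$ of $H$, the weight space
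$$
V^{H,\chi}=\{v\in V\mid hv=\chi(h)v\ \text{ for all } h\in H\}
$$
has finite positive dimension. Here $V$ carries no topology and may be infinite-dimensional. Motivated by Brown's work~\cite{Brown} on unitary representations, Parshin~\cite[\S~5.4]{Par} conjectured that the two properties are equivalent for irreducible complex representations of finitely generated nilpotent groups. Arnal and Parshin~\cite{AP} treated groups of class two. Beloshapka and Gorchinskiy~\cite[Theorems A and B]{BG} proved the conjecture, together with a version over any field in which finite-dimensional representations replace characters.

Narayanan and Singla then found a shorter proof~\cite{NS1} and extended the equivalence to supersolvable groups~\cite{NS2}. Projective representations were treated in~\cite{HNS}. All these results concern finitely generated groups. For certain minimax groups of class two, Tushev~\cite{Tu} obtained induction theorems of a different kind over finitely generated fields.

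\medskip

In this paper we consider all nilpotent groups, with no condition on generators, rank, torsion, or cardinality. An irreducible representation is monomial exactly when it is the space of finitely supported sections of an equivariant line bundle on a discrete set. In general one has to allow an {\it $\ell$-space} $X$ as the base, that is, a Hausdorff locally compact totally disconnected space~\cite{BZ}. A {\it line bundle} $\LL$ on $X$ is a locally constant sheaf of one-dimensional vector spaces. If $G$ acts on $X$ by homeomorphisms and $\LL$ is equivariant, then $G$ acts on the space $C_c^\infty(X,\LL)$ of compactly supported sections. We call such representations {\it smoothly monomial}. Our main result is the following (see Subsection~\ref{ss:proof}).

\begin{thmA}
Let $G$ be any nilpotent group and $V$ an irreducible representation of $G$ of finite weight over an algebraically closed field. Then $V$ is smoothly monomial. More precisely,
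$$
V\simeq \ind_P^G C_c^\infty(X,\LL)
$$
for a subgroup $P\subset G$ and a $P$-equivariant line bundle $\LL$ on an $\ell$-space $X$ such that the representation $C_c^\infty(X,\LL)$ of $P$ is locally finite.
\end{thmA}

A representation is {\it locally finite} if each vector generates a finite-dimensional space under each finitely generated subgroup. The second assertion of the theorem implies the first, with the base $G\times_PX$. If $G$ is finitely generated, then so is $P$. The irreducible representation $C_c^\infty(X,\LL)$ is then finite-dimensional, so $X$ is a single finite orbit and $V$ is monomial. Thus Theorem~A contains the theorem of Beloshapka and Gorchinskiy. Some hypothesis on $V$ is needed even in that case~\cite{Seg}.

The version over an arbitrary field also extends to all nilpotent groups, and it becomes an equivalence (see Theorem~\ref{thm:lf}).

\begin{thmB}
Let $G$ be any nilpotent group and $V$ an irreducible representation of $G$ over any field. Then $V$ is finitely induced from a locally finite representation of a subgroup if and only if some irreducible locally finite representation of some subgroup has finite non-zero multiplicity in $V$.
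\end{thmB}

Finally, we ask when the base can be made discrete (see Subsections~\ref{ss:mon} and~\ref{ss:nonmon}). Write $Z_2(G)$ for the second center of $G$. A group is {\it $2$-Engel} if it satisfies the law $[x,y,y]=1$.

\begin{thmC}
{\rm (i)} Let $G$ be a nilpotent group such that $G/Z_2(G)$ is finitely generated or $G$ is $2$-Engel. Then an irreducible representation of $G$ over an algebraically closed field has finite weight if and only if it is monomial.

{\rm (ii)} Every variety of nilpotent groups that is not $2$-Engel contains a countable group with a non-monomial irreducible complex representation of finite weight.
\end{thmC}

So non-discrete spaces cannot be avoided in Theorem~A. They are needed even for a torsion-free group of finite rank and class three (Example~\ref{ex:padic}). The converse of Theorem~A is false in general (Example~\ref{ex:converse}).

\medskip

Models of the kind given by Theorem~A are familiar for smooth representations of unipotent groups over local fields, see Boyarchenko~\cite{Bo}. There the base is a homogeneous space of the group. In our setting there is no topology to start from, and we obtain $X$ from a suitably maximal invariant commutative algebra of operators on $V$. If $V$ is not of rank one over this algebra, Clifford theory gives a new operator that is compatible with a subgroup of $G$. The main difficulty is to pass from this subgroup to $G$. For this we use a local algebraic version of the cocycles of finite type of Host and Kra~\cite{HK}. Cube groups, and the principle that differentiating a cocycle lowers its type, come from their work. From~\cite{BG} we take the idea of proving irreducibility of an induced representation by computing its intertwining operators. Isolators are used much as in~\cite{Brown,BG,NS1}.

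\medskip

Section~\ref{s:prel} collects facts on nilpotent groups, Clifford theory, and locally finite representations. Section~\ref{s:diag} shows how to carry operators from a subgroup to a larger group. Section~\ref{s:main} contains the proofs of the three theorems and the examples.

\section{Preliminaries}\label{s:prel}

\subsection{Notation}

All vector spaces are over a field $K$, and a representation is denoted by its space. The letter $G$ stands for a nilpotent group of class at most $s$, where $s\geqslant1$. Its lower and upper central series are $\gamma_i(G)$ and $Z_i(G)$, with $\gamma_0(G)=\gamma_1(G)=G$. We put $[g,h]=g^{-1}h^{-1}gh$ and $[g,h,k]=[[g,h],k]$. Any subgroup $H$ gives a series
\begin{equation}\label{eq:series}
H=L_0\subset L_1\subset\ldots\subset L_s=G,\qquad L_i=HZ_i(G),
\end{equation}
in which $L_i$ is normal in $L_{i+1}$ with abelian quotient.

For a representation $U$ of $H$, put $\ind_H^GU=K[G]\otimes_{K[H]}U=\bigoplus_{g\in G/H}gU$. If $U$ is irreducible, its {\it isotypic component} in $V$ is the sum of all copies of $U$ in $V|_H$. The {\it multiplicity} of $U$ in $V$ is the length of this component. It does not exceed $\dim\Hom_H(U,V)$.

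For operators we write ${}^ga=gag^{-1}$. If $R$ is an algebra of operators on a representation of a group $L$, then $R[L]$ is the algebra of operators generated by $R$ and $L$. An operator is {\it periodic} if it is diagonalizable and its eigenvalues are roots of unity.

\subsection{Results from group theory}\label{ss:groups}

We use two standard properties of a finitely generated nilpotent group $F$, see~\cite[Chapters 1 and 2]{LR}. All subgroups of $F$ are finitely generated. A subgroup that contains a positive power of each member of a generating set of $F$ has finite index. Consequently, for $H\subset G$, the set $H^*$ of elements with a positive power in $H$ is a subgroup. One calls $H$ {\it isolated} if $H=H^*$.

\begin{lemma}\label{lem:conj}
If $P$ is a subgroup of $G$, $g\in G$, and $P\subset gPg^{-1}$, then $P=gPg^{-1}$.
\end{lemma}
\begin{proof}
Take $h\in P$ and put $F=\langle g,h\rangle$. The subgroups $g^k(P\cap F)g^{-k}$ of $F$ increase with $k$. They stabilize, hence they are all equal. Thus $ghg^{-1}\in P$.
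\end{proof}

Let $m,n\geqslant1$. Consider families ${\bf g}=(g_\omega)$ of elements of $G$ indexed by the subsets $\omega\subset\{1,\ldots,n\}$, with entrywise multiplication. For $g\in G$ and $S\subset\{1,\ldots,n\}$, let $g^{(S)}$ be the family with entry $g$ at each $\omega\supset S$ and entry $1$ elsewhere.

\begin{definition}
For a subgroup $L\subset G$, let $\Gamma^n_m(L)$ be the group generated by all $g^{(S)}$ with $g\in L$ and $|S|\leqslant m$. An {\it $(m,n)$-cube in $L$} is an element of $\Gamma^n_m(G)$ all of whose entries lie in $L$.
\end{definition}

The next lemma rests on the usual normal form in a Host--Kra cube group (cf.~\cite[Appendix E]{GT}).

\begin{lemma}\label{lem:cube}
Every $(m,n)$-cube in $L$ belongs to $\Gamma^n_{ms}(L)$.
\end{lemma}
\begin{proof}
Put $G_S=\gamma_{\lceil |S|/m\rceil}(G)$. We have $[G_S,G_{S'}]\subset G_{S\cup S'}$ and $[g^{(S)},h^{(S')}]=[g,h]^{(S\cup S')}$. List all subsets as $S_1,\ldots,S_N$ in order of non-decreasing size. Let $\Delta_k$ be generated by the $g^{(S_j)}$ with $j\geqslant k$ and $g\in G_{S_j}$. The two formulas show that $\Delta_{k+1}$ is normal in $\Delta_k$. Since $\Gamma^n_m(G)\subset\Delta_1$, our cube can be written as
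$$
h_1^{(S_1)}\cdots h_N^{(S_N)},\qquad h_k\in G_{S_k}.
$$
Its entry at $S_k$ is a product of some $h_j$ with $j<k$, followed by $h_k$. By induction all $h_k$ lie in $L$. Finally, $h_k=1$ when $|S_k|>ms$.
\end{proof}

\subsection{Clifford theory with finite multiplicities}

\begin{lemma}\label{lem:socle}
Let $V$ be a representation of $G$. Suppose that an irreducible representation $U$ of a subgroup $H$ has finite non-zero multiplicity in $V$. Then some irreducible $G$-subrepresentation of $V$ contains a copy of $U$.
\end{lemma}
\begin{proof}
An irreducible representation of a larger subgroup that contains $U$ has finite multiplicity in $V$ as well. So by~\eqref{eq:series} we may assume that $H$ is normal. Let $M$ be the isotypic component of $U$ and $T$ its stabilizer in $G$. Having finite length over $H$, the space $M$ contains an irreducible $T$-subrepresentation $M_1$. The spaces $gM_1$, $g\in G/T$, lie in distinct isotypic components for $H$. Hence a non-zero $G$-subrepresentation of their sum meets one of them, and so contains all of them.
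\end{proof}

The following criterion is due to Beloshapka and Gorchinskiy~\cite[\S~3]{BG}.

\begin{corollary}\label{cor:irr}
If an irreducible representation $U$ of $H$ has multiplicity one in $\ind_H^GU$, then $\ind_H^GU$ is irreducible.
\end{corollary}
\begin{proof}
The only copy of $U$ generates $\ind_H^GU$, and it lies in an irreducible subrepresentation by Lemma~\ref{lem:socle}.
\end{proof}

\begin{lemma}\label{lem:cliff}
Let $K$ be algebraically closed and $R\subset\End(V)$ a unital subalgebra. Let a group $\Lambda$ act on $V$ so that $\Lambda$ normalizes $R$ and $[\Lambda,\Lambda]$ acts by elements of $R$. Let $U\subset V$ be a simple $R$-submodule with $\dim\Hom_R(U,V)<\infty$. Then there is an $R$-submodule $U'\simeq U$ of $V$, with stabilizer $T\subset\Lambda$, such that the sum $\sum_{g\in\Lambda/T}gU'$ is direct and is a simple $R[\Lambda]$-module.
\end{lemma}
\begin{proof}
For a copy $U'$ of $U$ with stabilizer $T$, put $M(U')=\Hom_{R[T]}(U',V)$. Choose $U'$ so that $\dim M(U')$ is minimal. The group $T$ contains $[\Lambda,\Lambda]$ and is therefore normal. Thus the spaces $gU'$, $g\in\Lambda/T$, are simple $R[T]$-modules. It suffices to show that they are pairwise non-isomorphic.

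Let $\varphi\colon U'\to gU'$ be an isomorphism. Then $\Phi(f)=gfg^{-1}\varphi$ is an invertible operator on $M(U')$. Take an eigenvector $f$ of $\Phi$, with eigenvalue $\lambda$. The copy $U''=f(U')$ of $U$ is stable under $T$ and $g$. The map $\psi\mapsto\psi f$ embeds $M(U'')$ into the $\lambda$-eigenspace of $\Phi$. By minimality, $\Phi=\lambda$. Applying this to the inclusion $U'\to V$ gives $gU'=U'$.
\end{proof}

\subsection{Locally finite representations}

Let $V$ be a representation of $G$ and $P$ a subgroup. Write $V^{[P]}$ for the set of vectors $v$ such that $K[F]v$ is finite-dimensional for every finitely generated $F\subset P$. This is a $P$-subrepresentation. If $F\subset P^*$ is finitely generated, then $F\cap P$ is finitely generated and has finite index in $F$. Hence
\begin{equation}\label{eq:star}
V^{[P]}=V^{[P^*]}.
\end{equation}

\begin{lemma}\label{lem:inertia}
Let $P\subset G$ be isolated and $U$ an irreducible locally finite representation of $P$. Let $T$ be the stabilizer of the isomorphism class of $U$ in the normalizer $N_G(P)$. Then $U$ has multiplicity $[T:P]$ in $\ind_P^GU$, and $\ind_P^GU$ is irreducible if and only if $T=P$.
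\end{lemma}
\begin{proof}
Suppose that a vector of $(\ind_P^GU)^{[P]}$ has a non-zero component in $gU$. Then the coset $gP$ has a finite orbit under each cyclic subgroup of $P$. So $P\subset(gPg^{-1})^*=gPg^{-1}$, and $g\in N_G(P)$ by Lemma~\ref{lem:conj}. Thus all copies of $U$ lie in $\bigoplus_{g\in N_G(P)/P}gU$, which gives the multiplicity.

If $T=P$, apply Corollary~\ref{cor:irr}. If $t\in T\setminus P$, then $\langle P,t\rangle=P\rtimes\ZZ$ because $P$ is isolated. Hence $U$ extends to this group. The extension is a proper quotient of $\ind_P^{\langle P,t\rangle}U$, so $\ind_P^GU$ is reducible.
\end{proof}

We recall two facts about a nilpotent group $F$ of matrices over an algebraically closed field~\cite[Chapters 3 and 7]{We}. The maps $g\mapsto g_{\rm ss}$ and $g\mapsto g_{\rm u}$ to the semisimple and unipotent parts are homomorphisms, and their images commute elementwise. If all elements of $F$ are diagonalizable, then the center of $F$ has finite index.

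\begin{lemma}\label{lem:periodic}
Let $K$ be algebraically closed and $V$ an irreducible locally finite representation of $G$. Then each $g\in G$ acts as a scalar multiple of a periodic operator.
\end{lemma}
\begin{proof}
By local finiteness, Jordan decompositions exist on $V$. By the first fact, the operators $g_{\rm u}$ form a nilpotent group whose center commutes with $G$. An element of this center fixes a non-zero vector, hence it fixes all of $V$. So this group is trivial and each $g$ is diagonalizable.

Fix an eigenvalue $\lambda$ of $g$. Let $V'$ consist of the vectors $u$ with $g^ku=\lambda^ku$ for some $k\geqslant1$. Take $u\in V'$ and $h\in G$. By the second fact, a positive power of $g$ commutes with $h$ on $K[\langle g,h\rangle]u$. Thus $hu\in V'$, and $V'=V$.
\end{proof}

\section{Diagonal algebras and eigenoperators}\label{s:diag}

In this section $K$ is algebraically closed, and $L$ and $T$ are subgroups of $G$.

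\subsection{Diagonal algebras}

A {\it diagonal algebra} on a vector space $E$ is a unital commutative subalgebra $A\subset\End(E)$ each of whose elements is diagonalizable. No common eigenvector is required. Commuting diagonalizable operators always generate a diagonal algebra.

The {\it closure} $\bar A$ consists of the operators that agree on each finite subset of $E$ with some element of $A$. It is a commutative algebra, it equals its own closure, and $\bar Au=Au$ for all $u\in E$. It is diagonal, since for commuting $a$ and $b$ the equality $au=bu$ implies $f(a)u=f(b)u$ for all polynomials $f$.

Suppose that $A$ is {\it closed}, that is, $A=\bar A$. Then $A$ contains the spectral projections of its elements, and the inverses of those that are invertible on $E$.

\begin{remark}\label{rem:patch}
Let $e_j\in A$ be idempotents with $E=\sum_je_jE$. If an operator $D$ satisfies $De_j\in A$ for all $j$, then $D\in A$. Indeed, the idempotents $e\in A$ with $De\in A$ are closed under $(e,e')\mapsto e+e'(1-e)$. So any finite subset of $E$ is fixed by one of them.
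\end{remark}

A {\it point} of $A$ is a homomorphism of unital algebras $x\colon A\to K$ that vanishes on $\Ann_A(u)$ for some $u\in E$. An equality in $A$ can be checked at points. To see this, take $a\ne0$ and an eigenvector $u$ of $a$ with eigenvalue $\lambda\ne0$. The algebra $A/\Ann_A(u)$ is algebraic over $K$, so any of its maximal ideals gives a point $x$, and $x(a)=\lambda$.

\begin{definition}
An {\it $L$-system} $(E,A)$ consists of a representation $E$ of $L$ and a closed diagonal algebra $A$ on $E$ normalized by $L$, such that $E$ is a simple $A[L]$-module and $\End_{A[L]}(E)=K$.
\end{definition}

For each non-zero idempotent $e\in A$, simplicity gives
\begin{equation}\label{eq:cover}
E=\sum_{l\in L}{}^le\,E.
\end{equation}

\begin{lemma}\label{lem:approx}
Let $(E,A)$ be an $L$-system and $t$ an invertible operator on $E$ normalizing $A$. For any point $x$ and any finite set $\Sigma\subset A$, there is $l\in L$ such that $x({}^la)=x({}^ta)$ for all $a\in\Sigma$.
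\end{lemma}
\begin{proof}
The formula $y(a)=x({}^ta)$ defines a point, say one vanishing on $\Ann_A(u)$. For $a\in\Sigma$, the vector $u$ is fixed by a finite sum of spectral projections of $a$. So $y$ takes the value $1$ on one of these projections, and the corresponding eigenvalue is $y(a)$. The product of these projections over $a\in\Sigma$ is a non-zero idempotent $e$ with $ae=y(a)e$ for all $a\in\Sigma$.

By~\eqref{eq:cover}, any vector is killed by a finite product of elements $1-{}^le$. Hence $x({}^le)=1$ for some $l$. Now apply $x$ to ${}^la\,{}^le=y(a)\,{}^le$.
\end{proof}

\subsection{Eigenoperators of finite type}

\begin{definition}\label{def:type}
Let $(E,A)$ be an $L$-system.

(i) An {\it eigenoperator} is a periodic operator $D$ on $E$ that commutes with $A$ and is such that $c(l)={}^lD\cdot D^{-1}$ lies in $A$ for all $l\in L$. We call $c$ the {\it cocycle} of $D$. The eigenoperator is {\it trivial} if $D\in A$.

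(ii) Let $m,n\geqslant1$. An eigenoperator has {\it type $(m,n)$} if there is a non-zero idempotent $e\in A$, called a {\it witness}, such that
\begin{equation}\label{eq:type}
\Big(\prod_\omega{}^{g_\omega}e\Big)\Big(\prod_\omega\big({}^{g_\omega}D\big)^{(-1)^{|\omega|}}-1\Big)=0
\end{equation}
for every $(m,n)$-cube $(g_\omega)$ in $L$. It has {\it finite type} if for every $m$ it has type $(m,n)$ for some $n$.
\end{definition}

The operators ${}^lD$ commute with each other, so the $c(l)$ are periodic. We have $c(ll')=c(l)\cdot{}^lc(l')$. In~\eqref{eq:type} one may replace each ${}^{g_\omega}D$ by $c(g_\omega)$.

A non-zero idempotent multiple of a witness is again a witness. In particular, given a periodic $b\in A$, we can choose the witness $e$ so that $b$ is scalar on $eE$. It follows that $D$ and $bD$ have the same types.

\begin{lemma}\label{lem:one}
An eigenoperator of type $(m,1)$ is trivial.
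\end{lemma}
\begin{proof}
Let $e$ be a witness. For the cube $(1,l)$, equality~\eqref{eq:type} gives $D\,e\,{}^le=e\,{}^le\,{}^lD$. This means that $D$ commutes with $ele$. Take an eigenvector $u\in eE$ of $D$, with eigenvalue $\lambda$. By simplicity, $eE=\sum_lA\,ele\,u$. Hence $De=\lambda e$. Conjugating by $l$, we get $D\cdot{}^le=\lambda\,c(l)^{-1}\cdot{}^le\in A$. Now use~\eqref{eq:cover} and Remark~\ref{rem:patch}.
\end{proof}

\subsection{Passing to a larger group}

The next proposition is the central step in the proof of Theorem~A.

\begin{proposition}\label{prop:ext}
Let $L$ be normal in $T$. Let $(E,A)$ be a $T$-system which is also an $L$-system. If it has a non-trivial eigenoperator of finite type for $L$, then it has one for $T$.
\end{proposition}
\begin{proof}
{\it Step 1.} Let $D$ be an eigenoperator for $L$ with cocycle $c$, and let $t\in T$. We show that $\partial_tD=D\cdot({}^tD)^{-1}$ is an eigenoperator for $L$.

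The operator ${}^tD$ is an eigenoperator for $L$ with cocycle $g\mapsto{}^tc(t^{-1}gt)$. So only the periodicity of $\partial_tD$ needs proof. The group commutator of $D$ and ${}^tD$ commutes with $A$ and with $L$. Hence it is a scalar $\zeta$. Being a ratio of two eigenvalues of $D$, it is a root of unity. For $u\in E$, choose $k\geqslant1$, non-zero in $K$, such that $D^k$ and $({}^tD)^k$ fix $u$. Then $(\partial_tD)^ku=\zeta^ju$ for some $j$. Thus $\partial_tD$ is periodic. Its cocycle is
$$
c'(g)=c(g)\cdot{}^tc(t^{-1}gt)^{-1}.
$$

\smallskip

{\it Step 2.} Suppose that $D$ has type $(m,n)$ for $L$, with $n\geqslant2$ and witness $e$. We show that $\partial_tD$ has type $(m,n-1)$.

Replacing $t$ by another element of $Lt$ multiplies $\partial_tD$ by a periodic element of $A$, which does not affect types. So by~\eqref{eq:cover} we may assume that $e'=e\cdot{}^te$ is non-zero. Let ${\bf g}$ be an $(m,n-1)$-cube in $L$, and let $x$ be a point with $x({}^{g_\omega}e')=1$ for all $\omega$. To see that $e'$ is a witness, we must check that
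\begin{equation}\label{eq:goal}
\prod_\omega x\big(c'(g_\omega)\big)^{(-1)^{|\omega|}}=1.
\end{equation}
Put $h_\omega=t^{-1}g_\omega t\in L$. Apply Lemma~\ref{lem:approx} to the elements ${}^{h_\omega}e$ and $c(h_\omega)$. We obtain $l\in L$ such that, for all $\omega$,
$$
x({}^{lh_\omega}e)=x({}^{g_\omega t}e)=1,\qquad
x\big(c(lh_\omega)\big)=x\big(c(l)\big)\,x\big({}^tc(h_\omega)\big).
$$
Consider the family with entry $g_\omega$ at $\omega$ and entry $lh_\omega$ at $\omega\cup\{n\}$, for $\omega\subset\{1,\ldots,n-1\}$. It equals
$$
(lt^{-1})^{(\{n\})}\cdot\tilde{\bf g}\cdot t^{(\{n\})},
$$
where $\tilde{\bf g}\in\Gamma^n_m(G)$ has entry $g_\omega$ at both $\omega$ and $\omega\cup\{n\}$. So it is an $(m,n)$-cube in $L$. Evaluate~\eqref{eq:type}, written in terms of $c$, for this cube at $x$. The first factor equals $1$. The terms $x(c(l))$ cancel because $n\geqslant2$. What remains is~\eqref{eq:goal}.

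\smallskip

{\it Step 3.} Among the non-trivial eigenoperators of finite type for $L$, choose $D$ of type $(1,n)$ with $n$ as small as possible. By Lemma~\ref{lem:one}, $D$ has no type $(m,1)$. So by Step 2 each $\partial_tD$ has finite type and has type $(1,n-1)$. By minimality, $\partial_tD\in A$ for all $t\in T$. Thus $D$ is an eigenoperator for $T$.

\smallskip

{\it Step 4.} It remains to show that $D$ has finite type for $T$. Let $A'$ be the closure of the algebra generated by $A$ and $D$. Then $(E,A')$ is an $L$-system and $T$ normalizes $A'$. Fix $m$, and now let $n$ be such that $D$ has type $(ms,n)$ for $L$, with witness $e$. Let $\Delta$ be the normal subgroup of $\Gamma^n_{ms}(T)$ formed by the families with all entries in $L$. Its elements are $(ms,n)$-cubes in $L$.

Fix a point $x$ of $A'$. We claim that for any ${\bf g}\in\Gamma^n_{ms}(T)$ and any finite $\Sigma\subset A'$, there is ${\bf l}\in\Delta$ such that
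$$
x({}^{g_\omega}a)=x({}^{l_\omega}a)\qquad\text{for all $\omega$ and all $a\in\Sigma$.}
$$
We use induction on the length of ${\bf g}$ as a word in the generators, the case of length zero being obvious. Write ${\bf g}={\bf g}'\,t^{(S)}$ with $|S|\leqslant ms$. The inductive hypothesis for ${\bf g}'$ and $\Sigma\cup{}^t\Sigma$ allows us to replace ${\bf g}$ by ${\bf l}'\,t^{(S)}$ with ${\bf l}'\in\Delta$. This element equals $t^{(S)}\,{\bf l}''$ with ${\bf l}''\in\Delta$. Apply Lemma~\ref{lem:approx} to $t$ and the elements ${}^{l''_\omega}a$, $a\in\Sigma$. It gives $l\in L$ such that ${\bf l}=l^{(S)}\,{\bf l}''$ has the required property.

Now let ${\bf g}$ be an $(m,n)$-cube in $T$. By Lemma~\ref{lem:cube}, the claim applies to ${\bf g}$. Take $\Sigma=\{e,D\}$. Then the left-hand side of~\eqref{eq:type} has the same value at $x$ for ${\bf g}$ as for ${\bf l}$, and this value is zero. Since $x$ was arbitrary, $D$ has type $(m,n)$ for $T$.
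\end{proof}

\begin{proposition}\label{prop:ind}
Let $T\subset L$ and let $(E,A)$ be an $L$-system. Let $f\in A$ be an idempotent commuting with $T$ such that $(fE,fA)$ is a $T$-system and $E=\bigoplus_{g\in L/T}gfE$. If $(fE,fA)$ has a non-trivial eigenoperator of finite type for $T$, then $(E,A)$ has one for $L$.
\end{proposition}
\begin{proof}
Let $D$ be the given eigenoperator and $c$ its cocycle. Choose representatives $r$ for $L/T$, including $1$. Let $\tilde D$ act on $rfE$ as $rDr^{-1}$. This operator is periodic, commutes with $A$, and does not lie in $A$. Let $g\in L$ and write $gr=r't$, where $r'$ is a representative and $t\in T$. Then ${}^g\tilde D\cdot\tilde D^{-1}$ acts on $r'fE$ as ${}^{r'}c(t)$. By Remark~\ref{rem:patch}, $\tilde D$ is an eigenoperator.

Let $e\in fA$ be a witness of type $(m,n)$ for $D$. We check~\eqref{eq:type} for $\tilde D$, $e$, and an $(m,n)$-cube in $L$. Conjugating by $g_\varnothing^{-1}$, we may assume that $g_\varnothing=1$. If some $g_\omega$ is not in $T$, then $e\cdot{}^{g_\omega}e=0$. Otherwise the cube lies in $T$, and the required equality is the one for $D$.
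\end{proof}

\section{Main results}\label{s:main}

\subsection{Induction from locally finite representations}

Here is a precise form of Theorem~B. The field $K$ is arbitrary.

\begin{theorem}\label{thm:lf}
Let $V$ be an irreducible representation of a nilpotent group $G$.

{\rm (i)} Suppose that an irreducible locally finite representation $U'$ of a subgroup $H$ has finite non-zero multiplicity in $V$. Then $V\simeq\ind_P^GU$ for an isolated subgroup $P\supset H$ and an irreducible locally finite $P$-subrepresentation $U\subset V$ that contains a copy of $U'$.

{\rm (ii)} Suppose that $V=\ind_H^GU'$ with $U'$ locally finite. Then $U=\ind_H^{H^*}U'$ is irreducible, is locally finite, and has multiplicity one in $V$.
\end{theorem}
\begin{proof}
(i) Let $M$ be the isotypic component of $U'$. Consider the subgroups $P\supset H$ with $M\cap V^{[P]}\ne0$; one of them is $H$. Along an increasing chain of such subgroups, the spaces $M\cap V^{[P]}$ form a decreasing chain of $H$-subrepresentations of $M$. The latter chain stabilizes, so the union of the subgroups has the same property. By Zorn's lemma there is a maximal such $P$. It is isolated by~\eqref{eq:star}.

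By Lemma~\ref{lem:socle}, some irreducible $P$-subrepresentation $U\subset V^{[P]}$ contains a copy of $U'$. Its isotypic component $N$ in $V$ has finite length. So $N=K[P]\Sigma$ for a finite set $\Sigma$.

Let $t\in N_G(P)$ fix the isomorphism class of $U$. Then $tN=N$. Any finite subset of $\langle P,t\rangle$ lies in a finitely generated subgroup $F\subset\langle P,t\rangle$ such that $t\in F$ and $t^{\pm1}\Sigma\subset K[F\cap P]\Sigma$. The group $F\cap P$ is finitely generated and normal in $F$, and $F=(F\cap P)\langle t\rangle$. Therefore $K[F\cap P]\Sigma$ is finite-dimensional and $F$-stable. This shows that $N\subset V^{[\langle P,t\rangle]}$. Since $N\cap M\ne0$, maximality gives $t\in P$.

By Lemma~\ref{lem:inertia}, $\ind_P^GU$ is irreducible. Hence its natural map to $V$ is an isomorphism.

(ii) The representation $U$ is irreducible because it induces $V$. It is locally finite by~\eqref{eq:star}. Now apply Lemma~\ref{lem:inertia} with $P=H^*$.
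\end{proof}

\begin{corollary}\label{cor:weight}
Over an algebraically closed field, an irreducible monomial representation of a nilpotent group has finite weight.
\end{corollary}
\begin{proof}
Let $V=\ind_H^G\chi$ and $U=\ind_H^{H^*}\chi$. By Frobenius reciprocity and Theorem~\ref{thm:lf}(ii), $V^{H,\chi}\simeq\End_{H^*}(U)$. Take $\varphi\in\End_{H^*}(U)$ and a non-zero $u\in U$. Then $\varphi(u)\in K[F]u$ for some finitely generated $F\subset H^*$. So $\varphi$ preserves the finite-dimensional space $K[F]u$. It therefore has an eigenvector and is scalar.
\end{proof}

\subsection{Proof of Theorem A}\label{ss:proof}

Fix a non-zero finite-dimensional weight space $W=V^{H,\chi}$.

\medskip

{\it Step 1. Reduction.}

By Theorem~\ref{thm:lf}(i), we may replace $G$ and $V$ by $P$ and $U$. So we assume that $V$ is locally finite, and prove that it is smoothly monomial.

We shall repeatedly use the following observation. Let $R\subset\End(V)$ be a subalgebra containing the image of $H$, and let $U\subset V$ be a simple $R$-submodule with $U\cap W\ne0$. Evaluation at a non-zero vector of $U\cap W$ embeds $\Hom_R(U,V)$ into $W$. Hence this space is finite-dimensional, and $\End_R(U)=K$.

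\medskip

{\it Step 2. Choice of a diagonal algebra.}

Call a pair $(B,v)$ {\it admissible} if $B$ is a diagonal algebra on $V$ normalized by $G$, the vector $v\in W$ is non-zero, and $Bv$ is a simple $B[H]$-module. For example, $(K,v)$ is admissible. Evaluation at $v$ identifies $\Hom_{B[H]}(Bv,V)$ with
$$
W(B,v)=\{w\in W\mid \Ann_B(v)\,w=0\}.
$$
Choose an admissible pair with $\dim W(B,v)$ minimal. For fixed $v$, admissibility is preserved by unions of chains, and enlarging $B$ cannot increase $W(B,v)$. So by Zorn's lemma we may also assume that $B$ is maximal subject to $(B,v)$ being admissible. Since $\bar Bv=Bv$, the algebra $B$ is closed. Thus $(V,B)$ is a $G$-system.

We claim that {\it every eigenoperator $D$ of the $G$-system $(V,B)$ is trivial}. The algebra $B'$ generated by $B$ and $D^{\pm1}$ is diagonal and is normalized by $G$. Also, $D$ normalizes $B[H]$, because $DhD^{-1}=c(h)^{-1}h$. Apply Lemma~\ref{lem:cliff} with $R=B[H]$, $\Lambda=\langle D\rangle$, and $U=Bv$. It gives $v'\in W$ such that $\Ann_B(v')=\Ann_B(v)$ and $(B',v')$ is admissible. We have $W(B',v')\subset W(B,v)$, and equality holds by minimality. Hence $v\in W(B',v')$, so that $B'v\simeq B'v'$. Thus $(B',v)$ is admissible. By maximality $B'=B$, as claimed.

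\medskip

{\it Step 3. A chain of simple modules.}

Let $L_i$ be as in~\eqref{eq:series}. We construct subspaces $V_0\subset\ldots\subset V_s$ of $V$ such that $V_0\simeq Bv$ as a $B[H]$-module, each $V_i$ is a simple $B[L_i]$-module, and
\begin{equation}\label{eq:chain}
V_{i+1}=\bigoplus_{g\in L_{i+1}/T_i}gV_i,
\end{equation}
where $T_i\supset L_i$ is the stabilizer of $V_i$ in $L_{i+1}$. Start with $V_0=Bv$. Given $V_0,\ldots,V_i$, apply Lemma~\ref{lem:cliff} with $R=B[L_i]$, $\Lambda=L_{i+1}$, and $U=V_i$. Replace $V_0,\ldots,V_i$ by their images under an isomorphism $V_i\to U'$; this preserves all their properties. Then define $V_{i+1}$ by~\eqref{eq:chain}. At the end $V_s=V$, since $V$ is irreducible.

The group $Q_i=L_{i+1}/T_i$ is abelian. If $K$ has characteristic $p>0$, then $Q_i$ has no element of order $p$. Indeed, let $g\in L_{i+1}$ and $g^p\in T_i$. By Lemma~\ref{lem:periodic}, $g$ is diagonalizable, so $g$ and $g^p$ have the same eigenvectors. One of these lies in $V_i$, and~\eqref{eq:chain} gives $g\in T_i$. The group $\mu$ of roots of unity in $K$ is divisible. It follows that, in any characteristic, the homomorphisms $Q_i\to\mu$ separate the elements of $Q_i$.

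\medskip

{\it Step 4. Each $V_i$ is the image of an idempotent $e_i\in B$.}

We use descending induction, starting with $e_s=1$. Suppose that $e_j$ exists for all $j>i$. An idempotent of $B$ is determined by its image, so $e_j$ commutes with the stabilizer of $V_j$ in $G$. Thus $(V_j,e_jB)$ is an $L_j$-system, and for $j<s$ it is also a $T_j$-system.

For a homomorphism $\xi\colon Q_i\to\mu$, let $D_\xi$ be the operator on $V_{i+1}$ that acts on $gV_i$ as $\xi(g)$. It is an eigenoperator for $L_{i+1}$, with cocycle $\xi^{-1}$. If $n>ms$, the homomorphism
$$
\Gamma^n_{ms}(L_{i+1})\longrightarrow\mu,\qquad{\bf g}\longmapsto\prod_\omega\xi(g_\omega)^{(-1)^{|\omega|}},
$$
is trivial on the generators. By Lemma~\ref{lem:cube}, $D_\xi$ has finite type, with the identity of $V_{i+1}$ as a witness.

Suppose that $D_\xi$ is non-trivial. For $j=i+1,\ldots,s-1$ in turn, use Proposition~\ref{prop:ext} to pass from $L_j$ to $T_j$. Then use Proposition~\ref{prop:ind}, with $f=e_j$, to pass from $T_j$ acting on $V_j$ to $L_{j+1}$ acting on $V_{j+1}$. We arrive at a non-trivial eigenoperator of the $G$-system $(V,B)$, contrary to Step 2.

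Hence $e_{i+1}B$ contains every $D_\xi$, and also its spectral projection for the eigenvalue $1$. The homomorphisms $\xi$ separate the elements of $Q_i$. So on any finite subset of $V_{i+1}$, some finite product of these projections agrees with the projection onto $V_i$ given by~\eqref{eq:chain}. As $e_{i+1}B$ is closed, it contains the latter projection. This is the required $e_i$.

\medskip

{\it Step 5. The line bundle.}

We have $e_0V=V_0=Bv_0$ for some vector $v_0$. Since $B$ is commutative, $b\mapsto bv_0$ is a bijection $e_0B\to e_0V$. Hence each element of $e_0B$ has only finitely many eigenvalues, and is a linear combination of idempotents. The $G$-stable ideal
$$
I=\sum_{g\in G}{}^ge_0\,B
$$
is therefore spanned by idempotents. By Stone duality, $I$ is the algebra of locally constant compactly supported $K$-valued functions on an $\ell$-space $X$, and $G$ acts on $X$. The idempotent $e_0$ is the characteristic function $1_Y$ of a compact open set $Y$ whose translates cover $X$.

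For compact open $Y'\subset X$, put $\LL(Y')=1_{Y'}V$, with restriction maps given by the idempotents. This defines a $G$-equivariant sheaf. Its space of compactly supported sections is $IV=V$ (cf.~\cite[\S~1]{BZ}). The section $gv_0$ identifies $\LL|_{gY}$ with the sheaf of locally constant functions. So $\LL$ is a line bundle and $V\simeq C_c^\infty(X,\LL)$. Theorem~A is proved. \qed

\subsection{Monomial representations}\label{ss:mon}

\begin{proof}[Proof of Theorem {\rm C(i)}]
One implication is Corollary~\ref{cor:weight}. Let $V$ be irreducible of finite weight. Both hypotheses on $G$ pass to subgroups and quotients. So by Theorem~\ref{thm:lf}(i) we may assume that $V$ is locally finite and faithful. Since $\End_G(V)=K$, the center of $G$ acts by scalars.

Choose a non-zero weight space $W=V^{H,\chi}$ of minimal dimension. Enlarge $H$ to the group of all elements that act on $W$ by scalars. Then $H\supset Z_1(G)$, and minimality gives:
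\begin{equation}\label{eq:eig}
\text{an element of $G$ with an eigenvector in $W$ belongs to $H$.}
\end{equation}

Suppose first that $G$ is $2$-Engel. By Levi's theorem~\cite[12.3.6]{Ro}, $G$ has class at most three and satisfies the law $[g,h,k]=[h,k,g]$. Let a vector of weight $(H,\chi)$ in $\ind_H^G\chi$ have a non-zero component at $gH$. Then
\begin{equation}\label{eq:intertw}
\chi(g^{-1}ug)=\chi(u)\qquad\text{for all }u\in H\cap gHg^{-1}.
\end{equation}
This applies to $u=[h,k]$ with $h,k\in H$, because $g^{-1}ug=u[u,g]$ and $[u,g]$ is central. We get $\chi([h,k,g])=1$, whence $[g,h,k]=[h,k,g]=1$ by faithfulness. Thus $[g,h]$ centralizes $H$ and preserves $W$. By~\eqref{eq:eig} it lies in $H$. So $g^{-1}Hg\subset H$, and~\eqref{eq:intertw} shows that $g$ preserves $W$. Hence $g\in H$. By Corollary~\ref{cor:irr}, $\ind_H^G\chi$ is irreducible, so it is isomorphic to $V$.

Suppose now that $G/Z_2$ is finitely generated, where $Z_2=Z_2(G)$. By Lemma~\ref{lem:periodic}, each element of $G$ has a positive power in $H$. So $HZ_2$ has finite index in $G$. This subgroup normalizes $H$, so $H$ has finitely many conjugates. Let $C$ be the set of $g\in G$ such that $H\cap gHg^{-1}$ has finite index in $H$. It is closed under products and contains $N_G(H)$, which has finite index in $G$. Hence $C$ is a subgroup. The intersection $H_0$ of all $C$-conjugates of $H$ is normal in $C$ and has finite index in $H$. Let $T\supset H$ be the stabilizer of $\chi_0=\chi|_{H_0}$ in $C$.

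Sending $z$ to $h\mapsto\chi([z,h])$ defines a homomorphism from $T\cap Z_2$ to the finite group of characters of $H/H_0$. Its kernel preserves $W$, so it lies in $H$ by~\eqref{eq:eig}. Thus $H$ has finite index in $H(T\cap Z_2)=T\cap HZ_2$, and hence in $T$. Let $U$ be an irreducible $T$-subrepresentation of the finite-dimensional space $K[T]W$. The group $H_0$ acts on $U$ by $\chi_0$.

Let a vector of weight $(H_0,\chi_0)$ in $\ind_T^GU$ have a non-zero component in $gU$. The $H_0$-orbit of $gT$ is finite, which gives $g\in C$. Then $H_0$ acts on $gU$ by the $g$-conjugate of $\chi_0$, so $g\in T$. Hence $U$ has multiplicity one in $\ind_T^GU$, and $V\simeq\ind_T^GU$ by Corollary~\ref{cor:irr}. Finally, $U$ is finite-dimensional, so Theorem~A shows that it is monomial.
\end{proof}

\subsection{Non-monomial representations of finite weight}\label{ss:nonmon}

Now let $K=\CC$. A non-zero monomial representation contains a vector $w\ne0$ such that the distinct lines among the $\CC gw$, $g\in G$, are linearly independent. We construct representations without such a vector. The finite group used below was suggested by the link between conjugacy classes and vanishing of characters in~\cite{BL}.

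\begin{proof}[Proof of Theorem {\rm C(ii)}]
Finitely generated nilpotent groups are residually finite. So the variety contains a two-generator finite $p$-group $\Omega$ of class at least three. Passing to a quotient, we may assume that $\gamma_3(\Omega)$ has order $p$. The group $\gamma_2(\Omega)$ is cyclic modulo the central subgroup $\gamma_3(\Omega)$. Hence it is abelian, and its centralizer has index $p$ in $\Omega$. Choose generators $x,y$ of $\Omega$ with $y$ in this centralizer. Then $N=\langle y,\gamma_2(\Omega)\rangle$ is an abelian normal subgroup, and $[y,x,x]\ne1$. Put
$$
F=\{(g_1,g_2,g_3)\in\Omega^3\mid g_3\in g_1g_2N\},\qquad a=(y,y,y),
$$
$$
z=[a,(x,1,x),(1,x,x)]=(1,1,[y,x,x]).
$$
Then $F$ is a group, since $\Omega/N$ is abelian, and $z$ is central in $F$. If $(g_1,g_2,g_3)\in F$ and both $g_1$ and $g_2$ commute with $y$, then so does $g_3$. Thus $a$ and $az$ are not conjugate in $F$.

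Choose an irreducible representation $\tau\colon F\to{\rm GL}_d(\CC)$ with $\tr\tau(a)\ne\tr\tau(az)$. As $\tau(z)$ is scalar, we have $\tr\tau(a)\ne0$ and $\tau(z)\ne1$. The latter shows that $\tau(a)$ is not scalar. By Schur's lemma,
\begin{equation}\label{eq:dep}
\sum_{g\in F}\tau(gag^{-1})=\lambda\cdot1,\qquad\lambda\ne0.
\end{equation}

The group $F\times F$ acts irreducibly on the matrix algebra $M={\rm M}_d(\CC)$ by left and right multiplications. Let $G$ be the restricted direct product of countably many copies of $F\times F$. It lies in the variety. It acts on
$$
V=\bigcup_nM^{\otimes n},
$$
where $u\in M^{\otimes n}$ is identified with $u\otimes1$. Each $M^{\otimes n}$ is irreducible under the first $n$ factors, so $V$ is irreducible. The vectors fixed by the product of the diagonal copies of $F$ form the center $\CC\cdot1$ of the algebra $V$. So $V$ has finite weight.

Take any non-zero $w\in M^{\otimes n}$. By~\eqref{eq:dep}, $w=w\otimes1$ is a linear combination of its translates $w\otimes\tau(gag^{-1})$. None of these is proportional to $w$. Hence $V$ is not monomial.
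\end{proof}

\begin{example}\label{ex:padic}
Let $Q$ be the additive group of polynomials of degree at most two over $\ZZ[1/p]$. Put $G=Q\rtimes\ZZ$, where $\ZZ$ shifts the variable. This is a torsion-free nilpotent group of finite rank and class three. Fix a character $\psi$ of $\QQ_p$ with kernel $\ZZ_p$. Let $V$ be the space of locally constant functions on $\ZZ_p$. Let $\ZZ$ act on $V$ by shifts, and let $f\in Q$ act as multiplication by $\psi(f(x))$.

The functions $\psi(bx)$, $b\in\ZZ[1/p]/\ZZ$, form a basis of eigenvectors of the shift, with distinct eigenvalues. The linear polynomials permute them transitively. So $V$ is irreducible and has finite weight.

Let $w\ne0$ be constant on the cosets of $p^k\ZZ_p$, and let $n\geqslant k$. The translates
$$
\psi\big((ax^2+bx)/p^n\big)\,w(x),\qquad(a,b)\in(\ZZ/p^n\ZZ)^2,
$$
lie in a space of dimension $p^n$. If $(a,b)$ fixes the line $\CC w$, then $ax^2+bx$ is constant modulo $p^n$ on some coset of $p^k\ZZ_p$ that depends only on $w$. Taking differences with step $p^k$, we see that $2ap^{2k}=0$ and that $a$ determines $bp^k$. So there are at most $2p^{3k}$ such pairs. The translates therefore give at least $p^{2n-3k}/2$ distinct lines, which exceeds $p^n$ for large $n$. Thus $V$ is not monomial.
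\end{example}

\begin{example}\label{ex:converse}
Let $G$ be the restricted direct product of countably many copies of the group of signed permutation matrices of size two. It acts irreducibly on $V=\bigcup_n(\CC^2)^{\otimes n}$, where $u$ is identified with $u\otimes v$ for $v=(1,2)$. Tensor products of diagonal matrices span the algebra of locally constant functions on the Cantor set. This algebra is normalized by $G$, and $V$ is free of rank one over it. So $V$ is smoothly monomial, and it is clearly locally finite.

On the other hand, $v$ is not an eigenvector of any non-scalar signed permutation matrix. So if $w\in(\CC^2)^{\otimes n}$ is a non-zero vector of weight $(H,\chi)$, then $H$ acts by scalars on all tensor factors after the $n$-th. Hence $V^{H,\chi}$ contains $w\otimes(\CC^2)^{\otimes k}$ for all $k$. Thus $V$ does not have finite weight.
\end{example}

\end{document}
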